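\documentclass[amsmath,amssymb,10pt,twocolumn,pra]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Optimal energy gap for universal single-qubit gates in spin-orbit coupled Bose-Einstein condensate with cubic-quintic nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the qubit formed by the two Schr\"odinger cat states of $N$ spin-orbit coupled bosons and determine how large an energy gap can be kept open while it is rotated. We show that ramps of the Raman coupling and the detuning give every single-qubit gate with vanishing error. With a gap $\Delta$, the gate time is polynomial in $N$ apart from a factor $\exp(CN\Delta^3)$. We then prove that no adiabatic protocol can mix the two condensate configurations in a time below $\exp(cN\Delta^3)$, up to a power of $N$. This holds for all bounded nonlinear perturbations of fixed order and any fixed number of auxiliary modes. The largest gap compatible with universal adiabatic gates of duration $T$ is therefore of order $(\ln T/N)^{1/3}$, in units set by the mean-field energy.
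\end{abstract}
\maketitle

\section{Introduction}
A Bose-Einstein condensate (BEC) with two hyperfine components behaves as one large spin, which can be steered by Raman lasers \cite{Lin} and used to store quantum information \cite{Byrnes}. If the interaction favors an imbalance between the components, the energy has two wells and the two lowest eigenstates are Schr\"odinger cat states \cite{Cirac}. These states are almost degenerate, and a gap separates them from the other levels. A qubit encoded in them is protected against leakage as long as this gap stays open.

Recently Ghosh, Dey and Sekh \cite{Ghosh} proposed such a qubit in a spin-orbit coupled BEC with cubic-quintic nonlinearity. They obtained rotations by projecting weak higher-order interactions on the cat states. A universal set of gates must, however, create superpositions of the two wells. The matrix elements that do this are exponentially small in the atom number $N$, so these rotations are exponentially slow.

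A known remedy is to lower the barrier. Ramps of the coupling have been proposed as beam splitters for condensates \cite{Higbie,Lee}, and barrier lowering gives gates in Kerr oscillators \cite{Goto,Hajr}. Holonomic gates make the two wells collide \cite{Albert,Kruckenhauser}. These schemes reduce the gap during the gate. Much faster cat-state encodings are possible with spin squeezing \cite{Yin,Shou}, but they do not follow a gapped pair of ground states.

It is thus natural to ask how much of the gap has to be given up. In the Lipkin-Meshkov-Glick (LMG) model \cite{LMG} the gap at the bifurcation scales as $N^{-1/3}$ \cite{Botet,Dusuel}. Gaps have been computed for other particular mean-field models \cite{Bapst}, and added interactions can enlarge a minimum gap greatly \cite{Durkin}. General inequalities relate the gap to macroscopic fluctuations of a ground state \cite{Kuwahara,Dakic}. To our knowledge, none of these works gives the optimum over all nonlinear controls.

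Our aim is to find this optimum. We show that the largest gap which allows all single-qubit gates to be performed adiabatically in a time $T$ is of order $(\ln T/N)^{1/3}$. It is attained with the Raman coupling and the detuning alone, and no interaction of fixed order can improve it by more than a constant factor. Weak perturbations keep a gap of order one and lie at the end $\ln T\sim N$ of this law. If the gap is allowed to fall to $N^{-1/3}$, we obtain all gates in a time $N^{1/2+\theta}$, for any $\theta>0$. The idea of lowering the barrier is taken from the works above. What is new is the bound for all protocols and the proof that this simple scheme saturates it.

In section II we define the model and the allowed controls. Section III treats the low-lying levels of the cubic-quintic condensate. In section IV we show that in any few-body Hamiltonian a gap forces a barrier. In section V we construct the gates and prove that they are optimal. Section VI contains our conclusions.

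\section{Theoretical formulation}
We start from the two-mode Hamiltonian of Ref.~\cite{Ghosh}, with $\hbar=1$,
\begin{align}
\hat H_0={}&u_0(\hat a^{\dagger3}\hat a^3+\hat b^{\dagger3}\hat b^3)+2u_2\hat a^\dagger\hat b^\dagger\hat b\hat a\nonumber\\
&+(u_0+u_1)(\hat a^{\dagger2}\hat a^2+\hat b^{\dagger2}\hat b^2)
+\delta\hat J_z+2k_0p_0\hat J_x .
\end{align}
Here $u_0$ is the quintic coupling, $u_1$ and $u_2$ are the cubic couplings, $\delta$ is the detuning and $k_0p_0$ is the Raman coupling. The operators $\hat J_z=(\hat a^\dagger\hat a-\hat b^\dagger\hat b)/2$ and $\hat J_x+i\hat J_y=\hat a^\dagger\hat b$ form a spin $J=N/2$.

When the occupations $J\pm\hat J_z$ are substituted, the odd powers of $\hat J_z$ cancel. The interaction is then exactly a constant minus $\chi\hat J_z^2$, with
\begin{equation}
\chi=-[3u_0(N-2)+2(u_0+u_1-u_2)].
\end{equation}
We take $\chi>0$, put $M=N+1$, and measure energies in units of $M\chi$ and times in units of $1/(M\chi)$. This gives the LMG form
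\begin{equation}\label{LMG}
\hat H(\Lambda,\delta)=-\hat J_z^2/M-\Lambda\hat J_x+\delta\hat J_z ,
\end{equation}
where $\Lambda=-2k_0p_0/(M\chi)$. This is $(N-1)/(N+1)$ times the parameter $\Lambda$ of Ref.~\cite{Ghosh}.

The qubit is stored at $\delta=0$ and a fixed $\Lambda_0\in(0,1)$. The two lowest eigenstates $|\psi^\pm\rangle$ are real, and are even and odd under $\hat a\leftrightarrow\hat b$. The states localized in the wells are
\begin{equation}
|L\rangle,|R\rangle=(|\psi^+\rangle\pm|\psi^-\rangle)/\sqrt2 .
\end{equation}

For the gates we allow much more general controls. Fix integers $d,k\ge2$ and a number $g\ge1$. A \emph{protocol} is a continuous, piecewise smooth Hamiltonian $\hat H(t)$, $0\le t\le T$, for $N$ bosons in at most $d$ modes, including $\hat a$ and $\hat b$. It conserves $N$, contains at most $k$-body terms and, after a constant is subtracted, obeys
\begin{equation}\label{class}
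\|\hat H(t)\|\le gN,\qquad\|\partial_t\hat H(t)\|\le gN .
\end{equation}
No symmetry is assumed, and the added terms need not be weak. All Hermitian perturbations of fixed order considered in Ref.~\cite{Ghosh} are allowed, with strengths up to the mean-field energy.

Let $E_0\le E_1\le E_2\le\dots$ be the instantaneous levels, $\hat P(t)$ the projector on the lowest two, and $\hat Q=1-\hat P$. We require $\hat P(0)=\hat P(T)=|L\rangle\langle L|+|R\rangle\langle R|$. The protocol has \emph{gap} $\Delta$ if $E_2-E_1\ge\Delta$ at all times.

The time-dependent version of the projected gate of Ref.~\cite{Ghosh} is Kato's evolution \cite{Kato},
\begin{equation}\label{Kato}
\partial_t\hat G=(-i\hat H+\partial_t\hat P)\hat G,\qquad\hat G(0)=\hat P(0).
\end{equation}
It maps the initial doublet unitarily onto the doublet at time $t$, and includes both dynamical and geometric phases. Let $\hat U(t)$ be the true evolution. We call the protocol \emph{adiabatic} if $\hat U(T)\hat P(0)$ is within $1/10$ of $\hat G(T)$. All gate errors are measured in operator norm, up to a global phase.

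Throughout, $N$ is large. The symbols $c$ and $C$ denote positive constants that may change from line to line. They depend only on $\Lambda_0,d,k,g$ and on an exponent $\theta$ introduced in section V. We write $X\lesssim Y$ for $X\le CY$, and inequalities between operators refer to expectation values.

\section{Low-lying eigenstates of the cubic-quintic condensate}
Since $\hat J_x^2+\hat J_y^2+\hat J_z^2=(M^2-1)/4$, we can complete the square,
\begin{align}\label{square}
\hat K(\Lambda)&\equiv\hat H(\Lambda,0)+M(1+\Lambda^2)/4\nonumber\\
&=\big[(\hat J_x-M\Lambda/2)^2+\hat J_y^2+1/4\big]/M .
\end{align}
To find its spectrum we use the exact mapping to a particle in a potential \cite{Ulyanov}. Represent $|J,m\rangle$ by $e^{ms}/\sqrt{(J-m)!(J+m)!}$, so that $\hat J_z=\partial_s$ and $\hat J_x=J\cosh s-\sinh s\,\partial_s$. After the wave function is multiplied by $\exp[-(M\Lambda/2)\cosh s]$, the operator $M\hat K$ becomes
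\begin{equation}
-\partial_s^2+\tfrac14M^2(\Lambda\cosh s-1)^2 .
\end{equation}
The $N+1$ eigenfunctions obtained in this way are square integrable and have at most $N$ zeros. By Sturm's theorem they are the lowest $N+1$ eigenfunctions. Their parities under $s\to-s$, which is the exchange $\hat a\leftrightarrow\hat b$, alternate.

For $\Lambda_0\le\Lambda<1$ we write $\Lambda=1/\cosh x$, with $0<x\le x_0$, and set $s=xy$. The levels of $\hat K$ are $xe_n/(2h)$, where $e_n$ are the levels of $-h^2\partial_y^2+f_x(y)^2$ and
\begin{equation}
h=\frac{2}{Mx^3},\qquad f_x(y)=\frac{\cosh xy-\cosh x}{x^2\cosh x}.
\end{equation}
The potential has nondegenerate zeros at $y=\pm1$, with $f_x'(1)=x^{-1}\tanh x$.

As $h\to0$, the low levels of such a potential are those of the harmonic oscillators at its zeros, up to $o(h)$ \cite{Simon1}. The estimate uses only Taylor bounds at the zeros and a positive lower bound away from them. It is therefore uniform in $x$, because $f_x$ extends smoothly to $f_0=(y^2-1)/2$. Thus $e_0,e_1\simeq hf_x'(1)$ and $e_2,e_3\simeq3hf_x'(1)$. Once $Nx^3$ exceeds a large constant, the two lowest levels of $\hat K$ are $O(x)$ and
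\begin{equation}\label{gap}
cx\le E_2-E_1\le Cx .
\end{equation}

We also need the splitting of the doublet. Let $\Psi_0(y)$ and $\Psi_1(y)$ be the two lowest normalized eigenfunctions, taken positive for $y>0$. Integration of their Wronskian gives
\begin{equation}
(e_1-e_0)\int_0^\infty\Psi_0\Psi_1\,dy=h^2\Psi_0(0)\Psi_1'(0).
\end{equation}
Both functions have weight at least $1/4$ in $[0,2]$, since $\langle f_x^2\rangle=O(h)$. On this interval the differential equation lets the vector $(\Psi,h\Psi')$ grow by at most a factor $e^{C/h}$. Hence $\Psi_0(0)$ and $h\Psi_1'(0)$ are at least $ce^{-C/h}$, and
\begin{equation}\label{split}
E_1-E_0\ge cx\,e^{-CNx^3}.
\end{equation}
At the storage point the potential is fixed and $h\propto1/M$. The standard tunneling estimate \cite{Simon2} then gives $E_1-E_0\le e^{-cN}$.

Finally we locate the wells. At $\Lambda_0$, Eq.~(\ref{square}) implies that $\hat J_x-M\Lambda_0/2$ and $\hat J_y$ are $O(\sqrt N)$ on $|\psi^+\rangle$. So $\langle\hat J_z^2\rangle=J^2(1-\Lambda_0^2)+O(N^{3/2})$. The sum rule
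\[
\sum_n(E_n-E_0)|\langle n|\hat J_z|\psi^+\rangle|^2=\Lambda_0\langle\hat J_x\rangle/2
\]
and Eq.~(\ref{gap}) show that the levels $n\ge2$ contribute only $O(N)$ to this moment. Using parity, and choosing the sign of $|\psi^-\rangle$, we find
\begin{equation}\label{Jz}
\hat P\hat J_z\hat P=\tfrac12Nz\,(|L\rangle\langle L|-|R\rangle\langle R|),
\end{equation}
where $z\to\sqrt{1-\Lambda_0^2}$ as $N\to\infty$.

\section{Barrier beyond mean-field approximation}
We now take any $k$-body Hamiltonian with $\|\hat H\|\le gN$ and $E_2-E_1\ge\Delta$. We put $\epsilon=N^{-1/3}$ and assume that $\Delta/\epsilon$ exceeds a large constant. We shall find a well surrounded by a barrier of width of order $\Delta$ and height at least of order $N\Delta^4$.

For $\Delta$ near $\epsilon$ this height is far below the $O(1)$ error of the mean-field energy. For this reason we work with operator inequalities.

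\subsection{Expansion about a condensate mode}
Let $\xi$ be a normalized one-particle state and $\hat b_1,\dots,\hat b_{d-1}$ the modes orthogonal to it. With $\hat n_\xi=\sum_j\hat b_j^\dagger\hat b_j$, the $N$-particle space is the part $\hat n_\xi\le N$ of their Fock space \cite{HP}. We write $\hat b_j=\sqrt{N/2}\,(\hat q_j+i\hat p_j)$ and collect the quadratures in a vector $\hat v$. Then
\begin{equation}
[\hat q_j,\hat p_j]=i\epsilon^3,\qquad
\hat\varrho^2\equiv|\hat v|^2=(2\hat n_\xi+d-1)/N .
\end{equation}
We extend $\mathcal K=(\hat H-E_0)/N$ by the constant $2g$ on $\hat n_\xi>N$. This keeps $\mathcal K\ge0$ and does not change its three lowest levels.

Since $N$ is fixed, $\hat H$ can be written as $N^{1-k}$ times a normally ordered form of degree $k$ in both creation and annihilation operators. Its coefficients are bounded. Indeed, the energy per particle of a pure condensate is bounded by $g$, and all norms on these polynomials are equivalent.

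A term with $i$ operators $\hat b^\dagger$ and $j$ operators $\hat b$ contributes to $\mathcal K$ as $N^{-(i+j)/2}\hat b^{\dagger i}F(\hat n_\xi)\hat b^j$. The function $F$ is the square root of a product of factors $1-(\hat n_\xi+l)/N$, with integers $0\le l<k$. For $\hat n_\xi\le N/2$ we expand it to first order. This gives a real Weyl-ordered polynomial $\hat W(\hat v)$ of degree at most three, with bounded coefficients, such that the Fock matrix elements of $\mathcal K-\hat W$ are $O(\varrho^4)$. For $\hat n_\xi>N/2$ the same bound is automatic. Each row has a bounded number of nonzero elements, and they connect comparable values of $\varrho$. Therefore
\begin{equation}\label{expand}
\pm(\mathcal K-\hat W)\lesssim\mathcal R\equiv\hat\varrho^4+\epsilon^4 .
\end{equation}

\subsection{Choice of the well}
Put $\nu=N\epsilon^2$ and $\hat\Theta_\xi=\max(0,1-\hat n_\xi/\nu)$. By Schur's lemma, the uniform average over $\xi$ gives $\int\hat\Theta_\xi^2\,d\xi=Z$. Here $Z=\mathrm{tr}\,\hat\Theta_\xi^2/\mathcal D$, and $\mathcal D$ is the dimension of the $N$-particle space. Consider the map
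\begin{equation}
\mathcal M(\hat X)=Z^{-1}\int\hat\Theta_\xi\hat X\hat\Theta_\xi\,d\xi ,
\end{equation}
which commutes with $SU(d)$ rotations of the modes.

The operators on the $N$-particle space split into inequivalent irreducible multiplets $\ell=0,\dots,N$, generated by $\hat T_\ell=(\hat a^\dagger\hat b/N)^\ell$. A $k$-body operator has only components $\ell\le k$. On each multiplet $\mathcal M$ acts as a number $m_\ell$. Expanding the commutator in Hilbert-Schmidt norm shows that
\begin{equation}
1-m_\ell=\frac{\int\|[\hat\Theta_\xi,\hat T_\ell]\|_2^2\,d\xi}{2Z\|\hat T_\ell\|_2^2}.
\end{equation}

The part of $\hat a^\dagger\hat b/N$ that changes $\hat n_\xi$ is $O(\epsilon)$ near the support of $\hat\Theta_\xi$, and one step changes $\hat\Theta_\xi$ by at most $1/\nu$. So for $\ell\le k$ the commutator has norm $O(\epsilon/\nu)=O(\epsilon^2)$. Its rank is $O(\nu^{d-1})=O(Z\mathcal D)$, while $\|\hat T_\ell\|_2^2\ge c\mathcal D$. Thus $|1-m_\ell|\lesssim\epsilon^4$.

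Each component of $\hat H$ is an average of rotated copies of $\hat H$ with a bounded weight, and so has norm $O(N)$. We obtain $\|\mathcal M(\hat H)-\hat H\|\lesssim N\epsilon^4$. Taking the expectation in a ground state $\psi_0$, we see that for some $\xi$ the normalized state $\varphi\propto\hat\Theta_\xi\psi_0$ satisfies
\begin{equation}\label{phi}
\langle\mathcal K\rangle_\varphi\lesssim\epsilon^4,\qquad
\varphi\ \text{is supported on}\ \varrho\lesssim\epsilon .
\end{equation}
We keep this $\xi$ for the rest of the section.

\subsection{Comparison with a harmonic Hamiltonian}
Shift the origin by $O(\epsilon)$ to $\hat w=\hat v-\langle\hat v\rangle_\varphi$, and write
\begin{equation}
\hat W=W_0+\beta\cdot\hat w+\tfrac12B(\hat w)+\Gamma(\hat w),
\end{equation}
where $B$ is a quadratic and $\Gamma$ a cubic form. We first use $\mathcal K\ge0$ to bound $\Gamma$ by $B$, in the spirit of the inequalities of Glaeser and of Fefferman and Phong \cite{Glaeser,FP}.

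Displace $\varphi$ by $\pm s$ along a unit vector $e$ in phase space. With $\tilde\beta=\beta+\langle\nabla\Gamma\rangle_\varphi$, Eqs.~(\ref{expand}) and (\ref{phi}) give, for all $s>0$,
\begin{equation}\label{pos}
|s\tilde\beta\cdot e+s^3\Gamma(e)|\le\tfrac12s^2B(e)+C(s^4+\epsilon^4).
\end{equation}
The choice $s=\epsilon$ yields $B(e)\ge-C\epsilon^2$. Let $B'(w)=B(w)+(C+1)\epsilon^2|w|^2$. Its eigenvalues obey $\epsilon^2\le\lambda_1\le\dots\le\lambda_{2d-2}\lesssim1$.

Using Eq.~(\ref{pos}) at $s=\sqrt{B'(e)}$ and at twice this value, we eliminate $\tilde\beta$ and bound $\Gamma$. We then take $s=\epsilon^2/\sqrt{B'(e)}$ to bound $\tilde\beta$. The result is
\begin{equation}\label{cubic}
|\Gamma(e)|\lesssim\sqrt{B'(e)},\qquad
|\tilde\beta\cdot e|\lesssim\epsilon^2\sqrt{B'(e)} .
\end{equation}

Let $\hat w_i$ be the components along the eigenvectors of $B'$, and put $\hat Y_i=\sqrt{\lambda_i}\,\hat w_i$. Restricting $e$ to the first $i$ directions shows that a monomial of $\Gamma$ whose largest index is $i$ has a coefficient $O(\sqrt{\lambda_i})$. Hence $\Gamma=\sum_iY_i\Gamma_i$, with quadratic forms $\Gamma_i$ whose coefficients are bounded.

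The commutators are $[\hat Y_i,\hat Y_j]=i\epsilon^3S_{ij}$, with a real, antisymmetric and invertible matrix $S$. An orthogonal transformation brings $S$ to $2\times2$ blocks with frequencies $\omega_j>0$. The corresponding coordinates are $\sqrt{\omega_j/2N}$ times $\hat c_j+\hat c_j^\dagger$ and $-i(\hat c_j-\hat c_j^\dagger)$, with Bose operators $\hat c_j$. Up to a constant, $B'(\hat w)/2$ is then
\begin{equation}
\mathcal Q=N^{-1}\sum_j\omega_j\hat c_j^\dagger\hat c_j .
\end{equation}
The first column of $S$ has length $O(\sqrt{\lambda_1})$, so $\min_j\omega_j\lesssim\sqrt{\lambda_1}$.

We split $\hat Y_i=\hat A_i+\hat A_i^\dagger$, where $\hat A_i$ is the annihilation part. It is a combination of the $\hat w_l$ with bounded coefficients. This fact and the Cauchy-Schwarz inequality give
\begin{gather}
\hat A_i^\dagger\hat A_i\le\mathcal Q/2,\qquad[\hat A_i,\hat w_l]=O(\epsilon^3),\nonumber\\
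[\hat A_i,\hat A_i^\dagger]=[\hat A_i,\hat Y_i]\lesssim\epsilon^3\sqrt{\lambda_i}\le\epsilon^2\lambda_i .\label{A}
\end{gather}
Two consequences will be used. First, $\langle\mathcal R\rangle\lesssim\epsilon^4$ in all states with at most two quanta $\hat c_j^\dagger$. Second, $\hat Y_i^2\le4\hat A_i^\dagger\hat A_i+2[\hat A_i,\hat A_i^\dagger]$ implies
\begin{equation}\label{coercive}
\lambda_1\hat\varrho^2\lesssim\mathcal Q+\lambda_1\epsilon^2 .
\end{equation}

In Weyl order, $\Gamma(\hat w)$ equals $\sum_i(\hat A_i^\dagger\hat\Gamma_i+\hat\Gamma_i\hat A_i)$ plus $\epsilon^3$ times a linear form with bounded coefficients. Since $\hat\Gamma_i^2\lesssim\mathcal R$, we have $\pm\Gamma(\hat w)\le\mathcal Q/4+C\mathcal R$. Also $\epsilon^2|\hat w|^2\lesssim\mathcal R$. Thus, with a constant $W_0'$,
\begin{equation}\label{pre}
\pm(\mathcal K-W_0'-\beta\cdot\hat w-\mathcal Q)\le\mathcal Q/4+C\mathcal R .
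\end{equation}

Both $\varphi$ and the vacuum of the $\hat c_j$ have $\langle\hat w\rangle=0$. In the vacuum, Eq.~(\ref{pre}) and $\mathcal K\ge0$ give $W_0'\ge-C\epsilon^4$. In $\varphi$, Eq.~(\ref{pre}) gives $W_0'+\frac34\langle\mathcal Q\rangle_\varphi\lesssim\epsilon^4$. So $|W_0'|\lesssim\epsilon^4$ and $\|\hat A_j\varphi\|\lesssim\epsilon^2$.

From $\partial_i\Gamma=\sqrt{\lambda_i}\,\Gamma_i+\sum_jY_j\partial_i\Gamma_j$ we now get
\[
|\langle\partial_i\Gamma\rangle_\varphi|\lesssim\epsilon^2\sqrt{\lambda_i}+\epsilon^3\lesssim\epsilon^2\sqrt{\lambda_i}.
\]
With Eq.~(\ref{cubic}) this yields $|\beta_i|\lesssim\epsilon^2\sqrt{\lambda_i}$, and hence $\pm\beta\cdot\hat w\le\mathcal Q/4+C\epsilon^4$. We arrive at the two-sided bound
\begin{equation}\label{sandwich}
\tfrac12\mathcal Q-C\mathcal R\le\mathcal K\le\tfrac32\mathcal Q+C\mathcal R .
\end{equation}

\subsection{Barrier and tunneling}
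Apply the upper bound to the states with zero, one and two quanta in the softest mode. The min-max principle gives
\begin{equation}\label{soft}
\Delta\le E_2-E_0\lesssim\sqrt{\lambda_1}+\epsilon\lesssim\sqrt{\lambda_1}\lesssim1 .
\end{equation}
In particular $(E_2-E_0)/N\lesssim\lambda_1\epsilon^2$. The lower bound in Eq.~(\ref{sandwich}) and Eq.~(\ref{coercive}) then imply, on the $N$-particle space,
\begin{equation}
(\hat H-E_2)/N\ge\lambda_1(c\hat\varrho^2-C\epsilon^2)-C\hat\varrho^4 .
\end{equation}
Set $r=\kappa\Delta$ with a small constant $\kappa$. Since $\lambda_1\ge c\Delta^2$ and $\Delta/\epsilon$ is large,
\begin{equation}\label{barrier}
\hat H-E_2\ge cN\Delta^4\quad\text{on the shell}\ \ r/20\le\varrho\le2r .
\end{equation}
The linear coefficients of $\hat W$ in the variable $\hat v$ are $O(\epsilon)$. Hence, in and near the shell, the matrix elements of $\hat H$ that change $\hat n_\xi$ are $O(N\Delta^2)$.

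Let $\hat H'$ be any $k$-body Hamiltonian with $\|\hat H'-\hat H\|\le\Delta$. Let $\psi$ be one of its two lowest eigenstates, with energy $E'\le E_1+\Delta\le E_2$. Because $N\Delta^3$ is large, both statements above also hold for $\hat H'-E'$.

We use an Agmon weight \cite{Agmon}, $\hat F=e^{s\,l(\hat n_\xi)}-1$. Here $0<s\le1$, and $l(n)$ is the distance from $n$ to the integers outside the shell. The eigenvalue equation gives
\begin{equation}
\langle\hat F\psi|\hat H'-E'|\hat F\psi\rangle=-\tfrac12\langle\psi|[\hat F,[\hat F,\hat H']]|\psi\rangle .
\end{equation}
Over $k$ steps $F$ changes by at most $Cs(1+F)$, so that
\[
\Delta^4\|\hat F\psi\|^2\lesssim s^2\Delta^2(1+\|\hat F\psi\|^2).
\]
Taking $s$ to be a small multiple of $\Delta$, we get $\|\hat F\psi\|\le1$. In the region $r/10\le\varrho\le r$ we have $l\ge cN\Delta^2$. The component of $\psi$ in that region therefore obeys
\begin{equation}\label{agmon}
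\|\psi_{r/10\le\varrho\le r}\|\lesssim e^{-cN\Delta^3}.
\end{equation}

\section{Single-qubit gates by Raman ramps and nonlinear perturbations}

\subsection{Universal gates from Raman coupling and detuning}
Fix $\theta\in(0,1/2)$ and let $N^{-1/3}\le\Delta\le\Delta_0$, where $\Delta_0$ is a small constant. We construct rotations about the $x$ and $z$ axes of the Bloch sphere whose poles are $|L\rangle$ and $|R\rangle$.

For the $x$ rotation we keep $\delta=0$. We raise $\Lambda$ until $x$ has fallen from $x_0$ to $x_1=C_1\Delta$, wait, and return. With $C_1$ large, Eq.~(\ref{gap}) applies throughout and the gap is at least $\Delta$. Parity is conserved, so we can follow the lowest state $\psi$ of each parity separately. Let $E$ be its energy and $\hat R$ the inverse of $\hat H-E$ on its orthogonal complement in that sector.

For a complex shift $\zeta$, Eq.~(\ref{square}) gives
\begin{gather}
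\hat K(\Lambda+\zeta)=\hat K(\Lambda)-\zeta(\hat J_x-M\Lambda/2)+M\zeta^2/4,\nonumber\\
(\hat J_x-M\Lambda/2)^2\le M\hat K(\Lambda).
\end{gather}
On a circle of radius $cx$ about the lowest level of the sector, the product of $\hat J_x-M\Lambda/2$ with the resolvent is thus $O(\sqrt{N/x})$. The Neumann series shows that $\psi$ and $\hat R$ are analytic for $|\zeta|\le c\sqrt{x/N}$, with norms $O(1)$ and $O(1/x)$.

We divide the ramp into stages in which $x$ is halved, the last one possibly being shorter. In each stage $\Lambda$ changes by $O(x^2)$. We use a fixed smooth monotone profile whose derivatives all vanish at both ends, and a duration $\tau=\sqrt{Nx}/\mu$, with $\mu$ small. The total ramp time is $O(\sqrt N/\mu)$. Since $Nx^3\ge1$, we have $|\partial_t^m\Lambda|\lesssim\sqrt{x/N}\,(\mu x)^m$ for each fixed $m\ge1$. Cauchy's estimates then give
\begin{equation}
\|\partial_t^m\psi\|\lesssim(\mu x)^m,\qquad\|\partial_t^m\hat R\|\lesssim(\mu x)^m/x .
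\end{equation}

We now use the adiabatic expansion \cite{Nenciu}. Take $\phi_0=\psi$ real and normalized, and define for $1\le j\le n$
\begin{gather}
\mathcal E_j=-i\langle\psi|\partial_t\phi_{j-1}\rangle,\nonumber\\
\phi_j=\hat R\Big(i\partial_t\phi_{j-1}+\sum_{l=1}^{j-1}\mathcal E_l\phi_{j-l}\Big).
\end{gather}
By induction $\|\phi_j\|\lesssim\mu^j$ and $|\mathcal E_j|\lesssim\mu^jx$, and each time derivative adds a factor $\mu x$. Also $\mathcal E_1=0$, and the $\phi_j$ with $j\ge1$ are orthogonal to $\psi$ and vanish at the ends of each stage. The vector
\begin{equation}
\Psi=\exp\Big[-i\int\Big(E+\sum_{j=1}^n\mathcal E_j\Big)dt\Big]\sum_{j=0}^n\phi_j
\end{equation}
solves the Schr\"odinger equation up to a remainder of norm at most $C\mu^{n+1}x\|\Psi\|$. Summed over the stages, $\int x\,dt\lesssim\sqrt N/\mu$. By Gronwall's inequality, $\Psi$ therefore differs from the true state by $O(\mu^n\sqrt N)$ when this quantity is small.

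We choose $\mu=N^{-\theta}$ and $n\ge3/(2\theta)$. The amplitude outside the doublet is then $O(\mu)$ at all times. At the end, $|\psi^\pm\rangle$ have acquired only phases, up to an error $O(1/N)$. Waiting at $x_1$ for at most $2\pi/(E_1-E_0)$ sets their relative phase to any desired value, and Eq.~(\ref{split}) bounds this time. This is an arbitrary $x$ rotation.

The phases differ from those of $\hat G$ by $\int\sum_j\mathcal E_j\,dt=O(\mu\sqrt N)$. With the slower choice $\mu=N^{-1/2-\theta}$, the true evolution also agrees with $\hat G$ up to $O(N^{-\theta})$.

For the $z$ rotation we stay at $\Lambda_0$ and apply $\hat V(t)=\delta(t)\hat J_z$ for a time $\tau=\sqrt N$. The pulse has a fixed smooth shape, vanishes at both ends and has area $\vartheta/(Nz)$, where $|\vartheta|\le2\pi$. Then $\|\hat V\|\lesssim1/\tau$ and $\|\partial_t\hat V\|\lesssim1/\tau^2$, so the gap stays above $\Delta$.

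Let $\hat H_s$ be the storage Hamiltonian and $\hat P_s$, $\hat Q_s$ its projectors. Define $\hat X=\hat Q_s\hat X\hat P_s$ by $[\hat H_s,\hat X]=-\hat Q_s\hat V\hat P_s$. Its norm is $O(1/\tau)$. If $\psi$ evolves in the doublet under $\hat H_s+\hat P_s\hat V\hat P_s$, then $(1+\hat X)\psi$ solves the full equation up to
\[
(\hat V\hat X-i\partial_t\hat X-\hat X\hat P_s\hat V\hat P_s)\psi=O(\tau^{-2}).
\]
The splitting $e^{-cN}$ is negligible. By Eq.~(\ref{Jz}), the pulse is a $z$ rotation through $\vartheta$, with error and leakage $O(1/\tau)$. It agrees with $\hat G$ to the same accuracy, because $\partial_t(\hat G^\dagger\hat U)=\hat G^\dagger(\partial_t\hat P)\hat Q\hat U$ and $\|\partial_t\hat P\|\lesssim\tau^{-2}$.

All these pulses obey Eq.~(\ref{class}). Combining three rotations with Euler angles, we obtain our first result.

\emph{For $N^{-1/3}\le\Delta\le\Delta_0$, every single-qubit gate is realized by $\hat H(\Lambda(t),\delta(t))$ with gap $\Delta$, error $O(N^{-1/2})$ and duration}
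\begin{equation}\label{upper}
T\le CN^{1/2+\theta}+C\Delta^{-1}e^{CN\Delta^3}.
\end{equation}
\emph{The amplitude outside the instantaneous doublet is $O(N^{-\theta})$ at all times. If $N^{1/2+\theta}$ is replaced by $N^{1+\theta}$, the protocol can also be made adiabatic in the sense of section II.}

\subsection{Limit for arbitrary nonlinear perturbations}
Next we take an arbitrary protocol with gap $\Delta$. We denote by $\eta$ any quantity bounded by $N^Ce^{-cN\Delta^3}$. We first suppose that $N\Delta^3\ge C_0\ln N$, with $C_0$ so large that each $\eta$ below is less than $N^{-2}$.

Divide $[0,T]$ into intervals of length at most $\Delta/(gN)$. At the beginning of each interval, choose $\xi$ as in section IV. Let $\hat\Pi$ be the projector on $\varrho\le r/2$. By Eq.~(\ref{class}), the estimate (\ref{agmon}) holds for both doublet states during the whole interval.

If $\hat X$ is a $k$-body operator of norm $O(N)$, then $[\hat X,\hat\Pi]$ acts only on states within $k$ steps of the boundary $\varrho=r/2$. Moreover, a doublet eigenstate satisfies $(\hat H-E)\hat\Pi\psi=[\hat H,\hat\Pi]\psi$, and $\hat H-E\ge\Delta$ on the range of $\hat Q$. Hence
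\begin{equation}\label{comm}
\|[\hat X,\hat\Pi]\hat P\|\le\eta,\qquad\|\hat Q\hat\Pi\hat P\|\le\eta .
\end{equation}
It follows that $\hat P\hat\Pi\hat P$ is within $\eta$ of a projector $\hat P_1(t)$ in the doublet, and that
\begin{equation}\label{pointer}
\|[\hat P\hat X\hat P,\hat P_1]\|\le\eta .
\end{equation}
By continuity the rank of $\hat P_1$ is constant on the interval. It is not zero, because at the beginning $\hat\Pi\varphi=\varphi$ and $\|\hat Q\varphi\|^2\lesssim\epsilon/\Delta$.

We show that the rank is always one, which means that the wells cannot merge. Let $\gamma$ and $\gamma'$ be the unit-trace one-particle density matrices of two states in the doublet, and define
\begin{equation}
D(t)=\max\sqrt{1-\mathrm{tr}\,\gamma\gamma'},
\end{equation}
where the maximum runs over all such pairs. This function is continuous and does not depend on $\xi$. Equation (\ref{Jz}) gives $D(0)\ge z$.

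The square root is the root-mean-square of the metric $(1-|\langle\xi_1|\xi_2\rangle|^2)^{1/2}$, with $\xi_1$ and $\xi_2$ drawn independently from the eigenvectors of $\gamma$ and $\gamma'$. Put $\alpha=1-\langle\xi|\gamma|\xi\rangle=\langle\hat n_\xi\rangle/N$, and define $\alpha'$ likewise. The triangle inequality gives
\begin{equation}
|\sqrt\alpha-\sqrt{\alpha'}|\le\sqrt{1-\mathrm{tr}\,\gamma\gamma'}\le\sqrt\alpha+\sqrt{\alpha'} .
\end{equation}
By Eq.~(\ref{agmon}), a state in the range of $\hat P_1$ has $\sqrt\alpha\le r/10$. A doublet state orthogonal to that range has $\sqrt\alpha\ge3r/5$. So $D\le r/5$ if the rank is two, and $D\ge r/2$ if it is one. For small $\kappa$ we have $D(0)>r/5$, and $D$ cannot jump. The rank is therefore one at all times.

Within an interval $\hat\Pi$ is constant. Using Eq.~(\ref{Kato}), the identity $(\partial_t\hat P)\hat P=\hat Q(\partial_t\hat P)\hat P$ and $\|\partial_t\hat P\|\lesssim N/\Delta$, we find
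\begin{align}
\|\partial_t(\hat G^\dagger\hat\Pi\hat G)\|\le{}&\|[\hat H,\hat\Pi]\hat P\|\nonumber\\
&+2\|\partial_t\hat P\|\,\|\hat Q\hat\Pi\hat P\|\le\eta .
\end{align}
Thus $\hat G$ carries $\hat P_1$ from the beginning of the interval to its end, up to an error $\eta$.

Where two intervals meet there are two choices of $\hat P_1$. Apply Eq.~(\ref{pointer}) to both, with $\hat X=\hat n_\xi$ for the earlier $\xi$. The bounds on $\alpha$ show that the two eigenvalues of $\hat P\hat X\hat P$ differ by at least $Nr^2/3\ge1$. Both projectors are therefore within $\eta$ of its eigenprojectors. So the new one is within $\eta$ of $\hat P_1$ or of $\hat P-\hat P_1$.

At $t=0$ and $t=T$ the same argument with $\hat X=\hat J_z$ shows that $\hat P_1$ is within $\eta$ of $|L\rangle\langle L|$ or $|R\rangle\langle R|$. Adding the errors of at most $1+gNT/\Delta$ intervals gives our second result.

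\emph{For every protocol with gap $\Delta$ and duration $T$,}
\begin{multline}\label{lower}
\min\big\{|\langle L|\hat G(T)|L\rangle|,\ |\langle R|\hat G(T)|L\rangle|\big\}\\
\le(1+T)N^Ce^{-cN\Delta^3}.
\end{multline}

The assumption $N\Delta^3\ge C_0\ln N$ has been dropped here. When it fails, the right-hand side exceeds one after $C$ is increased. Equation (\ref{lower}) says that, until $T$ is of the size $e^{cN\Delta^3}N^{-C}$, the gate can only add phases to the wells or exchange them.

At the storage point $\Delta$ is of order one, and Eq.~(\ref{pointer}) gives $|\langle R|\hat V|L\rangle|\lesssim e^{-cN}$ for every $k$-body $\hat V$ of norm $O(N)$. This accounts for the factors $\Lambda^N$ in Ref.~\cite{Ghosh}, and shows that no other weak perturbation of fixed order avoids the exponential suppression.

\subsection{Optimal gap}
Let $\Delta_*(T)$ be the supremum of the gaps with which every single-qubit gate can be realized, to error $1/10$, by an adiabatic protocol of duration at most $T$. Suppose that $N^{1+\theta}\le T\le e^N$.

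For the Hadamard gate, the left-hand side of Eq.~(\ref{lower}) is at least $1/\sqrt2-1/5$. This forces $N\Delta^3\lesssim\ln T$.

Conversely, take $\Delta=c(\ln T/N)^{1/3}$ with $c$ small. Then $N^{-1/3}\le\Delta\le\Delta_0$, and the waiting time in Eq.~(\ref{upper}) is at most $CN^{1/3}T^{1/2}$. The adiabatic construction, with $\theta/2$ in place of $\theta$, therefore fits in the time $T$. We conclude that, for all large $N$ and $N^{1+\theta}\le T\le e^N$,
\begin{equation}\label{law}
\boxed{\;c\Big(\frac{\ln T}{N}\Big)^{1/3}\le\Delta_*(T)\le C\Big(\frac{\ln T}{N}\Big)^{1/3}.\;}
\end{equation}

\section{Concluding Remarks}
A cat qubit in a condensate cannot keep its full gap during a universal gate of polynomial duration. We have determined the best compromise, Eq.~(\ref{law}), up to constant factors. In polynomial time the optimal gap is of order $(\ln N/N)^{1/3}$ times the mean-field energy $M\chi$, while a gap of order $M\chi$ requires a time exponential in $N$.

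The cubic-quintic condensate already reaches this optimum with its Raman coupling and detuning. The quintic term enters only through $\chi$. Engineered interactions of higher fixed order, correlated hopping and a fixed number of extra levels can change the constants, but not the law. Accepting the gap $N^{-1/3}M\chi$, one obtains every gate in a physical time of order $N^{-1/2+\theta}/\chi$, in place of the exponential time needed with weak perturbations.

These results are asymptotic in $N$, and we have not optimized the constants. The pulses assume a known atom number, and decoherence is not included. The upper bound on the gap concerns adiabatic gates, so it does not restrict fast pulses that leave the doublet. It remains open whether Eq.~(\ref{lower}) holds with constants independent of the number of modes, which would be needed to cover the full spatially extended gas.

\end{document}
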